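\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\odd}{\mathsf{odd}}
\newcommand{\ol}{\overline}
\newcommand{\breakitdown}{\begin{center}$*$\quad$*$\quad$*$\end{center}}

\title{The module structure of the modular\\ Solomon algebras of types A and B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Solomon algebra of a finite Coxeter group is the algebra of invariants in its Solomon-Tits algebra. Schocker described the module structure of the Solomon-Tits algebra of the symmetric group over any field, and related it to that of the Solomon algebra in characteristic zero.

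\noindent
We treat the Solomon algebras of the symmetric and the hyperoctahedral groups over an arbitrary field. We give a basis of every power of the radical, a combinatorial rule for the composition factors of every Loewy layer of every principal indecomposable module, and the Ext-quiver. For the symmetric group we also decide when the Loewy series is cut out by that of the Solomon-Tits algebra. The proofs use a filtration of the Hopf algebra of noncommutative symmetric functions by commutators and $p$th powers.
\end{abstract}

\section{Introduction}

The representation theory of the Solomon algebra $\DD_n$ of the symmetric group is well developed in characteristic zero. This paper carries it over to fields of prime characteristic, a problem raised by Schocker in~\cite{Sch}.

We determine the whole descending Loewy series of $\DD_n$ and of its principal indecomposable modules, with all multiplicities, for every $n$ and every field. The Ext-quiver is a special case. We then do the same for the Solomon algebra of the hyperoctahedral group.

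\breakitdown

Solomon~\cite{Sol} attached a subalgebra of the group algebra to each finite Coxeter group $W$. Bidigare~\cite{Bid} identified it with the $W$-invariants in the algebra of faces of the Coxeter complex, the Solomon-Tits algebra. For the symmetric group, the faces form the semigroup $\Pi_n$ of set compositions of $\{1,\ldots,n\}$. Schocker~\cite{Sch} found the Cartan invariants, the Loewy series and the Ext-quiver of $F\Pi_n$ over any field $F$. In characteristic zero he connected them with the results of Garsia and Reutenauer~\cite{GR} and of Blessenohl and Laue~\cite{BL96,BL02} on $\DD_n$, and proved that
\begin{equation}\label{fix}
\rad^{(k)}\DD_n=\DD_n\cap\rad^{(k)}F\Pi_n\qquad\text{for all }k\ge0.
\end{equation}

Less is known in characteristic $p>0$. The radical of $\DD_n$, its nilindex and the irreducible modules are due to Atkinson and van Willigenburg~\cite{AW}. The Cartan invariants of any Solomon algebra can be derived from those in characteristic zero~\cite{APW}. Bonnaf\'e~\cite{Bon} found the Loewy series of a commutative quotient of $\DD_n$, the character ring modulo $p$. Saliola~\cite{Sal} determined the Ext-quivers in types A and B when $p$ does not divide $|W|$, and Benson and Lim~\cite{BeL} compare the modular and the ordinary case for primes not dividing a certain integer attached to $W$. Erdmann and Lim~\cite{EL1,EL2} computed enough of the remaining quivers to classify the representation type. They conclude~\cite{EL1} with a conjecture on the quiver in type A, and record in~\cite{EL2} that the case where $p$ divides $|W|$ is open.

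\breakitdown

Regard a composition $q$ as a word in the alphabet $1<2<\cdots$, and let $q=w_1\cdots w_r$ be its weakly decreasing factorisation into Lyndon words. Write $\ell(w)$ for the length of a word $w$, $|w|$ for the sum of its letters, and $k_w(q)$ for the number of factors $w_i$ equal to $w$. Put
$$
\pi(q)=\sum_{a\ge1}\Big\lfloor\frac{k_a(q)}{p}\Big\rfloor,\qquad
h(q)=\sum_{i=1}^r(\ell(w_i)-1)+\pi(q),
$$
where the first sum is over the one-letter words, and put $\cyc(q)=(|w_1|,\ldots,|w_r|)$. The algebra $\DD_n$ has a Poincar\'e-Birkhoff-Witt basis $P_q$, indexed by the compositions of $n$, which is recalled in Section~\ref{s2}. Our main result, Theorem~\ref{main}, is that
$$
\rad^{(k)}\DD_n=\langle\,P_q\mid h(q)\ge k\,\rangle_F
$$
over every field. Each $q$ accounts for exactly one composition factor. It lies in the $h(q)$th Loewy layer of the principal indecomposable module labelled by $q$, and it is the irreducible module labelled by $\cyc(q)$. This and the Ext-quiver are derived in Section~\ref{s6}.

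The inclusion $\subseteq$ comes from the filtration of Section~\ref{s3}. For the other inclusion, the usual arguments in characteristic zero divide by multiplicities of parts. We avoid this in Section~\ref{s4}, by means of derivations whose surjectivity follows from the fact that the quasi-symmetric functions form an integral domain.

In Section~\ref{s7} we compute the right hand side of~\eqref{fix}. It turns out that~\eqref{fix} holds if and only if $p=0$, or $p>n$, or $p=2$ and $n\le3$. Section~\ref{s8} deals with type B, again in every characteristic.

The commutator part of our filtration is the one used in characteristic zero by Blessenohl and Laue~\cite{BL02}; see also~\cite{Kap}. The statistic $\pi$, for partitions, is Bonnaf\'e's. Their descriptions of the Loewy series are the case $p=0$ and the commutative image of Theorem~\ref{main}, respectively. We claim no novelty in characteristic zero, where type B was studied in~\cite{BB,Ber,BP,Sal}.

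\breakitdown

One would like to have such a description for every finite Coxeter group. We do not achieve this: type D and the exceptional types are not covered. Nor do we give defining relations for the quivers.

\section{Noncommutative symmetric functions}\label{s2}

Throughout, $F$ is a field of characteristic $p\ge0$. If $p=0$, then everything said about $p$th powers is to be ignored, $\pi(q)=0$, and every partition is $p$-regular. Modules are left modules.

The product $P\wedge Q$ of two set compositions is the list of the non-empty intersections $P_i\cap Q_j$, in lexicographic order of $(i,j)$. Let $X^q\in F\Pi_n$ be the sum of the set compositions with block sizes $q$. By Bidigare's theorem~\cite[Theorem~3.1]{Sch}, we may define $\DD_n$ as the span of the $X^q$.

Let $N=\bigoplus_nN_n$ be the free associative $F$-algebra on letters $S_1,S_2,\ldots$, with $S_a$ of degree $a$. Set $S_0=1$ and $S^q=S_{q_1}S_{q_2}\cdots$. The coproduct $\Delta(S_n)=\sum_iS_i\otimes S_{n-i}$ makes $N$ a cocommutative Hopf algebra~\cite{Gel}. We write $\Delta(g)=\sum g'\otimes g''$, and $g_n$ for the component of $g$ of degree $n$.

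Identify $S^q$ with $X^q$, so that $N_n=\DD_n$, and put $N_m\wedge N_n=0$ for $m\ne n$. Recording the sizes of the sets $P_i\cap Q_j$ gives
\begin{equation}\label{matrix}
S^q\wedge S^r=\sum_MS^{w(M)}.
\end{equation}
Here $M$ runs over the matrices of non-negative integers with row sums $q$ and column sums $r$, and $w(M)$ lists the non-zero entries row by row. Consequently $S_n\wedge g=g_n=g\wedge S_n$, and
\begin{equation}\label{split}
(ef)\wedge g=\sum(e\wedge g')(f\wedge g''),\qquad
[e,f]\wedge g=\sum[e\wedge g',f\wedge g''].
\end{equation}
The first identity is the splitting formula of~\cite{Gel}; compare~\cite[Proposition~4.3]{Sch}. The second follows from it by cocommutativity.

The graded dual $N^*$ is the algebra of quasi-symmetric functions. It consists of power series in commuting variables, so it is an integral domain. The functional $\psi_c$ which takes the coefficient of $S_c$ is the $c$th power sum. Thus $\psi_{pc}=\psi_c^p$, and the $\psi_m$ with $p\nmid m$ are algebraically independent, by Newton's identities.

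For a composition $r$, set $\chi_r=\psi_{r_1}\psi_{r_2}\cdots$. Then $\chi_r(S^q)$ counts the ways of distributing the parts of $r$ over boxes with sums $q_1,q_2,\ldots$. If $a=mp^i$ with $p\nmid m$, put $\wt(a)=p^i\varepsilon_m$, where the $\varepsilon_m$ are a basis of a free abelian group; for $p=0$, put $\wt(a)=\varepsilon_a$. Let $\wt(r)=\sum_i\wt(r_i)$, and write
$$
r\sim s\quad\text{if}\quad\wt(r)=\wt(s).
$$
This is equivalent to $\chi_r=\chi_s$. Expansion in base $p$ shows that each class contains exactly one $p$-regular partition, that is, one partition in which no part occurs $p$ or more times. The $\chi_\lambda$, for the $p$-regular partitions $\lambda$ of $n$, afford all the irreducible $\DD_n$-modules $M_\lambda$, by~\cite{Sol,AW}. We denote the projective cover of $M_\lambda$ by $\Lambda_\lambda$.

\breakitdown

A \emph{Lie monomial} is an iterated commutator of letters $S_a$. We use the following facts on free Lie algebras~\cite[Chapters~4 and~5]{Reu}. The standard bracketings $P_w$ of the Lyndon words $w$ form a basis of the span of the Lie monomials. The products
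$$
P_q=P_{w_1}\cdots P_{w_r},
$$
where $q=w_1\cdots w_r$ is the Lyndon factorisation, form a basis of $N$. Each $P_q$ is an integral combination of the $S^r$ with $r$ a rearrangement of $q$. Finally, any Lie monomial is a combination of left-normed monomials in the same letters, all starting with a prescribed one of these letters.

We also need \emph{Jacobson's formula}~\cite[Section~V.7]{Jac}: in an associative $F$-algebra, $(\sum x_i)^p-\sum x_i^p$ is a Lie polynomial of degree $p$ in the $x_i$. Taking multihomogeneous components, the same holds for the sum of the distinct rearrangements of any non-constant word of length $p$ in the $x_i$. Moreover, $[x^p,y]=(\mathrm{ad}\,x)^p(y)$.

\section{A filtration by commutators and $p$th powers}\label{s3}

Fix $\omega\in\{1,2\}$, with $\omega=1$ if $p=2$. Thus $\omega\le p-1$ whenever $p>0$. We shall take $\omega=1$ in type A and $\omega=2$ in type B.

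An \emph{atom} is either a Lie monomial of length $\ell$, which has \emph{level} $\ell-1$, or a power $S_a^p$, which has level $\omega$. Let $H^k$ be the span of all products of atoms of total level at least $k$. Filter the tensor powers of $N$ by total level as well. Put
$$
h_\omega(q)=\sum_i(\ell(w_i)-1)+\omega\,\pi(q),
$$
so that $h_1=h$.

\begin{lemma}\label{filt}
\begin{enumerate}
\item[(a)] $H^iH^j\subseteq H^{i+j}$ and $[H^i,H^j]\subseteq H^{i+j+1}$.
\item[(b)] The $P_q$ with $h_\omega(q)\ge k$ form a basis of $H^k$.
\item[(c)] $\Delta(H^k)\subseteq\sum_iH^i\otimes H^{k-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator of $S_a^p$ with a Lie monomial of length $\ell$ is a Lie monomial of length $p+\ell$, and $[S_a^p,S_b^p]$ is one of length $2p$, up to sign. As $\omega\le p-1$, the commutator of two atoms is therefore, up to sign, an atom whose level exceeds the sum of their levels. The Leibniz rule gives~(a).

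Given a product of atoms, expand the Lie monomials in the $P_w$ and sort the factors. Each interchange costs a product of fewer atoms with larger total level. A sorted product is some $P_q$, and $h_\omega(q)$ is at least its total level. Since also $P_q\in H^{h_\omega(q)}$, this proves~(b).

The filtration of $N\otimes N$ again has the properties in~(a). So $\Delta$ maps a Lie monomial of length $\ell$ into level at least $\ell-1$. By Jacobson's formula, $\Delta(S_a^p)$ differs from $\sum_iS_i^p\otimes S_{a-i}^p$ by an element of level at least $p-1\ge\omega$. Thus (c) holds for atoms, and hence in general.
\end{proof}

Let $p>0$ and $g\in N_{pa}$, where $a\ge1$. Denote by $t(g)$ the component in $N_a^{\otimes p}$ of the iterated coproduct of $g$, and by $c_q(g)$ the coefficient of $P_q^{\otimes p}$ in $t(g)$.

\begin{lemma}\label{power}
Let $g\in H^j\cap N_{pa}$. Then $c_q(g)=0$ unless $h_\omega(q)\ge j$. If $t(g)$ has level at least $i$, then
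$$
S_a^p\wedge g\equiv\sum_qc_q(g)\,P_q^p\quad\text{modulo }H^{i+p-1}.
$$
\end{lemma}

\begin{proof}
Let $V$ be the algebra endomorphism of $N$ which sends $S_b$ to $S_{b/p}$ if $p\mid b$, and to $0$ otherwise. Clearly $V(H^j)\subseteq H^j$. So the first claim follows once we know that $V(g)=\sum_qc_q(g)P_q$.

For this we may assume that $g=S^r$. The terms of $t(S^r)$ correspond to the matrices with $p$ rows, row sums $a$ and column sums $r$. Permute the rows cyclically. A free orbit contributes $p$ equal amounts to $c_q(S^r)$, hence nothing. There is a fixed matrix only if $p$ divides all parts of $r$, and it contributes the tensor $V(S^r)^{\otimes p}$. So $c_q(S^r)$ is the $p$th power of the coefficient of $P_q$ in $V(S^r)$. That coefficient lies in the prime field, and the claim follows.

By~\eqref{split}, $S_a^p\wedge g$ is obtained by multiplying out the symmetric tensor $t(g)$. Expand $t(g)$ in the tensor products of the $P_q$, and collect these into orbits under permutation of the factors. By Jacobson's formula and Lemma~\ref{filt}(a), each non-constant orbit multiplies out to an element of $H^{i+p-1}$.
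\end{proof}

\begin{proposition}\label{mult}
$H^i\wedge H^j\subseteq H^{i+j}$ for all $i,j\ge0$.
\end{proposition}

\begin{proof}
Let $A^i$ be the space of all $f$ such that $f\wedge H^j\subseteq H^{i+j}$ for every $j$. Then $S_a\in A^0$ for all $a\ge0$. From~\eqref{split} and Lemma~\ref{filt} we get $A^iA^j\subseteq A^{i+j}$ and $[A^i,A^j]\subseteq A^{i+j+1}$. It remains to show that $S_a^p\in A^\omega$.

Apply Lemma~\ref{power} with $i=j$. We must check that $P_q^p\in H^{j+\omega}$ whenever $q$ is non-empty and $h_\omega(q)\ge j$. If $h_\omega(q)\ge1$, this holds because
$$
p\,h_\omega(q)\ge h_\omega(q)+p-1\ge j+\omega.
$$
Otherwise $j=0$ and $P_q$ is a product of letters, so it suffices to know that $(xy)^p\equiv x^py^p$ modulo $H^\omega$ for all $x,y\in N$. This is clear if $\omega=1$. Modulo $H^2$, commutators are central and any two have product zero, so that
$$
(xy)^p\equiv x^py^p+\binom p2[y,x]\,x^{p-1}y^{p-1}.
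$$
If $\omega=2$, then $p$ is odd and the last term vanishes.
\end{proof}

\section{Primitive elements and derivations}\label{s4}

We pass to $G=\bigoplus_kG_k$, where $G_k=H^k/H^{k+1}$. It is graded by degree and by level, and ``homogeneous'' refers to both gradings. By the previous section, $G$ is a commutative and cocommutative Hopf algebra. It inherits the product $\wedge$, which adds levels. The commutator of $N$ induces a Poisson bracket on $G$, still written $[\ ,\ ]$, with $[G_i,G_j]\subseteq G_{i+j+1}$. Both identities~\eqref{split} hold in $G$.

By Lemma~\ref{filt}(b), $G_0=F[S_1,S_2,\ldots]/(S_1^p,S_2^p,\ldots)$. Furthermore, $G$ is the polynomial ring over $G_0$ in the classes of the $P_w$, for Lyndon words $w$ with $\ell(w)\ge2$, and the classes $z_a\in G_\omega$ of the $S_a^p$. Let $G^+$ be the ideal of elements of positive degree and $\mm$ the ideal of elements of positive level. Note that $[G,G]\subseteq\mm\subseteq G^+$, whence $[G^+\mm,G]\subseteq G^+\mm$.

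\begin{lemma}\label{prim}
Every homogeneous element of $\mm$ is congruent modulo $G^+\mm$ to a primitive element of the same degree and level. Hence $G$ is a polynomial ring over $G_0$ in homogeneous primitive elements of positive level.
\end{lemma}

\begin{proof}
The projection $G\to G_0$ is a retraction of Hopf algebras. As $G$ is commutative and cocommutative, $G=G_0\otimes K$, where the Hopf subalgebra $K$ is the Hopf kernel of the projection. The augmentation ideal of $K$ lies in $\mm$, and its space of indecomposables is $\mm/G^+\mm$.

A connected graded cocommutative Hopf algebra of finite type is generated by primitive elements if $p=0$, or if all elements of positive degree in its graded dual have $p$th power zero. This is the dual of~\cite[Propositions~4.17 and~4.20]{MM}, with degrees doubled to avoid signs. Let $\xi_q$ be the basis of $G^*$ dual to the classes of the $P_q$. The value of $\xi_q^p$ on the class of $P_r$ is $c_q(P_r)$ if $|r|=p|q|$ and $h_\omega(r)=p\,h_\omega(q)$, and is zero otherwise. By Lemma~\ref{power}, therefore, $\xi_q^p=0$ whenever $h_\omega(q)\ge1$. The images of these $\xi_q$ span the augmentation ideal of $K^*$. So $K$ is generated by primitive elements, which gives the first claim.

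Now replace each $P_w$ and each $z_a$ by a congruent primitive element. The new elements generate $G$ over $G_0$. They are free generators, by comparison of dimensions in each degree.
\end{proof}

Fix such primitive generators. A \emph{monomial} is a product $yv_1\cdots v_r$, where $y\in G_0$ and the \emph{factors} $v_i$ are among these generators. If $r\ge1$, its \emph{complexity} is the pair $(c,e)$, where $c$ is the largest degree of a factor and $e$ is the number of factors of degree $c$. Complexities are ordered lexicographically.

Let $\sigma$ be the formal sum $\sum_{n\ge0}S_n$. For a homogeneous primitive element $v$ of degree $c$ and level $j\ge1$, define
$$
\partial_v(f)=f\wedge\sigma v\qquad(f\in G).
$$
We have $\Delta(\sigma v)=\sigma v\otimes\sigma+\sigma\otimes\sigma v$. So~\eqref{split} shows that $\partial_v$ is a derivation, both of the product and of the bracket. It preserves degrees, raises levels by $j$, and kills all elements of degree less than $c$. For $n\ge c$ it sends $S_n$ to $S_{n-c}v$.

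\begin{lemma}\label{key}
Let $v$ be as above.
\begin{enumerate}
\item[(a)] There is a surjective linear map $d_c:G_0\to G_0$ such that $\partial_v(y)=d_c(y)v$ for all $y\in G_0$.
\item[(b)] If $vv_2\cdots v_r$ is a monomial with $r\ge2$, and $v$ is a factor of largest degree, then $\partial_v(v_2\cdots v_r)$ is a sum of monomials of smaller complexity, each with at least two factors.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $d_c=(\mathrm{id}\otimes\psi_c)\Delta$ is the derivation of $G_0$ which sends $S_n$ to $S_{n-c}$, read as $0$ for $n<c$. So $\partial_v(y)=d_c(y)v$. The transpose of $d_c$ is multiplication by $\psi_c$ on $G_0^*$, a subalgebra of the integral domain $N^*$. The transpose is thus injective, and (a) follows.

For (b), we claim that $\partial_v(u)\in\mm^2$ for every $u\in\mm$ of degree at most $c$. The derivation $\partial_v$ kills products and brackets of elements of degree less than $c$. This leaves only $u=z_a$ with $pa=c$. Let $g\in H^j\cap N_c$ represent $v$. Since $v$ is primitive, $t(g)$ has level at least $j+1$. By Lemma~\ref{power}, $S_a^p\wedge g$ is congruent modulo $H^{j+\omega+1}$ to a combination of powers $P_q^p$ with $h_\omega(q)\ge j\ge1$. Each of these lies in $H^{j+\omega}$, and its class in $G_{j+\omega}$ belongs to $\mm^p$. This proves the claim.

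Hence each $\partial_v(v_i)$ is a sum of monomials with at least two factors, necessarily all of degree less than $c$. Now (b) follows from the Leibniz rule.
\end{proof}

\begin{lemma}\label{lie}
If $k>\omega$, then $G_k\subseteq\mm^2+\sum_v\partial_v(G_{k-\omega})$, where $v$ runs over the homogeneous primitive elements of level $\omega$.
\end{lemma}

\begin{proof}
For $y\in G_0$ and $u\in\mm$ we have $\partial_v(yu)\equiv y\,\partial_v(u)$ modulo $\mm^2$. So the image of $\sum_v\partial_v(G_{k-\omega})$ in $\mm/\mm^2$ is a $G_0$-submodule. By the graded Nakayama lemma, it suffices to prove the inclusion modulo $G^+\mm$.

As $k>\omega$, the space $G_k$ is spanned modulo $G^+\mm$ by Lie monomials of length $k+1$. We may take these to be left-normed, say
$$
l=[S_{a_0},S_{a_1},\ldots,S_{a_k}],
$$
with $a_0\ge a_i$ for all $i$. Put $c=a_0+\cdots+a_\omega$. By Lemma~\ref{prim}, there is a primitive $v$ of degree $c$ and level $\omega$ which is congruent to $[S_{a_0},\ldots,S_{a_\omega}]$. Since $a_i<c$ for all $i$,
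$$
\partial_v\big([S_c,S_{a_{\omega+1}},\ldots,S_{a_k}]\big)=[v,S_{a_{\omega+1}},\ldots,S_{a_k}]\equiv l
$$
modulo $G^+\mm$.
\end{proof}

\section{Descending Loewy series}\label{s5}

In this section and the next, $\omega=1$.

\begin{theorem}\label{main}
Let $F$ be any field, $n\ge1$ and $k\ge0$. Then the elements $P_q$, where $q$ is a composition of $n$ with $h(q)\ge k$, form a basis of $\rad^{(k)}\DD_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{mult}, $J=H^1\cap N_n$ is a nilpotent ideal of $\DD_n$. The compositions with $h(q)=0$ are the $p$-regular partitions. So the codimension of $J$ is the number of irreducible modules, and $J=\rad\,\DD_n$.

Let $I=\sum_{i,j\ge1}G_i\wedge G_j$. We show by induction on complexity that $I$ contains every monomial $yv_1\cdots v_r$ with $r\ge2$. Suppose that $v=v_1$ has the largest degree, $c$, and put $u=v_2\cdots v_r$. By Lemma~\ref{key}(a), there is $\tilde y\in G_0$ with $d_c(\tilde y)=y$. Then
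$$
yvu=(\tilde yu)\wedge\sigma v-\tilde y\,\partial_v(u).
$$
The first term on the right is in $I$ by definition. The second is in $I$ by Lemma~\ref{key}(b) and induction. Thus $\mm^2\subseteq I$, and Lemma~\ref{lie} gives $G_k\subseteq I$ for all $k\ge2$.

It follows that $(G,\wedge)$ is generated in positive levels by $G_1$. Together with Proposition~\ref{mult}, this means that
$$
H^k\cap N_n=\rad^{(k)}\DD_n+(H^{k+1}\cap N_n)
$$
for all $k$. Since $H^k\cap N_n=0$ for large $k$, descending induction yields $H^k\cap N_n=\rad^{(k)}\DD_n$. Now apply Lemma~\ref{filt}(b).
\end{proof}

\section{Cartan invariants and Ext-quiver}\label{s6}

The basis $P_q$ turns out to be triangular for multiplication on both sides. This allows us to split each Cartan invariant according to Loewy layers.

Let $\delta$ be the coproduct on the algebra $N$ for which the letters $S_a$ are primitive. All Lie monomials are primitive for $\delta$. Say that $r$ is \emph{later} than $q$ if $\ell(r)>\ell(q)$, or if $\ell(r)=\ell(q)$ and $r$ has fewer Lyndon factors than $q$.

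\begin{theorem}\label{cartan}
Let $\lambda$ and $\mu$ be $p$-regular partitions of $n$. The multiplicity of $M_\mu$ in $\rad^{(k)}\Lambda_\lambda/\rad^{(k+1)}\Lambda_\lambda$ is the number of compositions $q$ of $n$ such that
$$
h(q)=k,\qquad q\sim\lambda,\qquad\cyc(q)\sim\mu.
$$
\end{theorem}

\begin{proof}
We claim that, for all $f\in\DD_n$,
\begin{equation}\label{tri}
P_q\wedge f\equiv\chi_q(f)P_q,\qquad f\wedge P_q\equiv\chi_{\cyc(q)}(f)P_q
\end{equation}
modulo the span of the $P_r$ with $r$ later than $q$. We may take $f=S^s$ and discard all words longer than $q$.

In $S^q\wedge S^s$, only those matrices in~\eqref{matrix} remain which have one non-zero entry in each row. They give $\chi_q(S^s)S^q$. The same holds for the rearrangements of $q$, which proves the first congruence.

In $S^s\wedge S^q$, only the matrices with one non-zero entry in each column remain. Hence $S^s\wedge P_q$ may be evaluated from~\eqref{split} with $\delta$ in place of $\Delta$. The result is a sum over all distributions of the factors $P_{w_i}$ over boxes of total degrees $s_1,s_2,\ldots$, and each term is a reordering of $P_{w_1}\cdots P_{w_r}$. There are $\chi_{\cyc(q)}(S^s)$ terms. Each differs from $P_q$ by products of fewer Lie monomials in the same letters. This proves the second congruence.

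By~\eqref{tri} and Theorem~\ref{main}, the bimodule $L=\rad^{(k)}\DD_n/\rad^{(k+1)}\DD_n$ has a composition series with a one-dimensional factor for each $q$ with $h(q)=k$. This factor has left character $\chi_{\cyc(q)}$ and right character $\chi_q$. The multiplicity we want is $\dim e_\mu\wedge L\wedge e_\lambda$, where $e_\lambda$ and $e_\mu$ are primitive idempotents belonging to $M_\lambda$ and $M_\mu$. The theorem follows.
\end{proof}

The case $n=4$, $p=2$ is shown in Table~\ref{tab}. Thus $\Lambda_{(4)}$ has the three layers $M_{(4)}$, $M_{(4)}^2\oplus M_{(3,1)}$ and $M_{(4)}^2$, while $\Lambda_{(3,1)}$ has the two layers $M_{(3,1)}$ and $M_{(4)}$.

\begin{table}[htbp]
$$
\begin{array}{c|cccccccc}
q&4&3\cdot1&13&2\cdot2&2\cdot1\cdot1&12\cdot1&112&1\cdot1\cdot1\cdot1\\\hline
h(q)&0&0&1&1&1&1&2&2\\
\lambda&4&31&31&4&4&4&4&4\\
\mu&4&31&4&4&4&31&4&4
\end{array}
$$
\caption{Composition factors of $\DD_4$ for $p=2$. Dots separate Lyndon factors.}\label{tab}
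\end{table}

\breakitdown

In the Ext-quiver we draw one arrow $\lambda\to\mu$ for each copy of $M_\mu$ in $\rad\,\Lambda_\lambda/\rad^{(2)}\Lambda_\lambda$. This is the orientation of~\cite{EL1}, opposite to that of~\cite{Sch}. We write $\cup$ for the union of multisets of parts.

\begin{corollary}\label{quiver}
Let $\lambda$ and $\mu$ be $p$-regular partitions of $n$.
\begin{enumerate}
\item[(a)] If $\lambda\ne\mu$, there is at most one arrow $\lambda\to\mu$ in the Ext-quiver of $\DD_n$. There is one if and only if
$$
\lambda\sim\rho\cup(a,b)\quad\text{and}\quad\mu\sim\rho\cup(a+b)
$$
for some partition $\rho$ and some positive integers $a\ne b$.
\item[(b)] The number of loops at $\lambda$ is the number of positive integers $a$ such that $p^ia$ is a part of $\lambda$ for some $i\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
There are two kinds of compositions with $h(q)=1$. In the first, one Lyndon factor is a word $ab$ with $a<b$, and the others are letters forming a $p$-regular partition $\rho$. In the second, $q$ is a partition which arises from a $p$-regular partition $\rho$ by adding $p$ copies of some $a$.

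The first kind gives an arrow $\lambda\to\mu$ as in (a), with
$$
\wt(\lambda)-\wt(\mu)=\wt(a)+\wt(b)-\wt(a+b)=:\alpha.
$$
We check that $\alpha$ is non-zero and determines $\{a,b\}$; then $\lambda$ determines $\rho$ as well. Let $p>0$, the case $p=0$ being clear. If $a$, $b$ and $a+b$ have three different $p'$-parts, then $\alpha$ has three non-zero coefficients and there is nothing to prove. Otherwise, up to interchanging $a$ and $b$, there are $m$ prime to $p$ and $i<j$ such that $a=mp^i$ and one of the following holds:
\begin{align*}
b&=mp^j, &\alpha&=(p^i+p^j)\,\varepsilon_m-p^i\varepsilon_{m(p^{j-i}+1)};\\
a+b&=mp^j, &\alpha&=p^i\varepsilon_{m(p^{j-i}-1)}-(p^j-p^i)\,\varepsilon_m.
\end{align*}
In the second case $p^{j-i}>2$, because $a\ne b$. So the positive coefficient sits at the smaller index in the first case, and at the larger index in the second. In either case $m$, $i$ and $j$ can be read off from $\alpha$. This proves (a), since the second kind of composition gives only loops.

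There is one loop at $\lambda$ for each $a=mp^i$, $p\nmid m$, such that the coefficient of $\varepsilon_m$ in $\wt(\lambda)$ is at least $p^{i+1}$. As $\lambda$ is $p$-regular, this happens if and only if $mp^j$ is a part of $\lambda$ for some $j>i$.
\end{proof}

\section{Comparison with the Solomon-Tits algebra}\label{s7}

We return to the embedding of $\DD_n$ in $F\Pi_n$. Let $s_p(k)$ be the sum of the digits of $k$ in base $p$, with $s_0(k)=k$, and put
$$
h^*(q)=\ell(q)-\sum_ws_p(k_w(q)),
$$
the sum being over all Lyndon words.

\begin{theorem}\label{tits}
The $P_q$ with $|q|=n$ and $h^*(q)\ge k$ form a basis of $\DD_n\cap\rad^{(k)}F\Pi_n$.
\end{theorem}

\begin{proof}
Consider the algebra $F\Pi$ spanned by the set compositions of all finite sets of positive integers, under concatenation. It is generated by the one-block compositions $(A)$, and also by the idempotents $e_A$ of~\cite[Section~4]{Sch}. Let $\Gamma^k$ be the span of all products of $m$ Lie monomials in the $e_A$ of total length at least $m+k$, for any $m$. By~\cite[Corollary~7.5]{Sch}, $\rad^{(k)}F\Pi_n=\Gamma^k\cap F\Pi_n$. Now $\Gamma$ is the smallest descending filtration with $\Gamma^0=F\Pi$ which has the two properties in Lemma~\ref{filt}(a). So we may use the generators $(A)$ instead of the $e_A$.

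In particular, $\Gamma^k$ is the direct sum of its components belonging to the unordered set partitions. Fix one of these, $\{A_1,\ldots,A_\ell\}$, and write $x_i=(A_i)$. Its component of $\Gamma^k$ is spanned by the multilinear products of at most $\ell-k$ Lie monomials in $x_1,\ldots,x_\ell$. Let $f\ne0$ be a combination of those $P_q$ for which $q$ is a rearrangement of $(|A_1|,\ldots,|A_\ell|)$. The corresponding component $f^\sharp$ of $f$ is obtained by substituting $\sum_{|A_i|=a}x_i$ for $S_a$ and taking the multilinear part.

Write each $P_q$ as a product of $\ell-h^*(q)$ powers $P_w^{p^i}$, none occurring $p$ times. Let $m$ be the largest number of such powers in a $P_q$ occurring in $f$. We must show that $f^\sharp$ is a combination of products of at most $m$ Lie monomials, but not of fewer.

By Jacobson's formula, the substitution turns $P_w^{p^i}$ into a Lie polynomial, modulo words with a repeated letter. This gives the first assertion. For the second, consider the reduced iterated coproduct $\delta_m$ with $m$ tensor factors. It kills products of fewer than $m$ primitive elements, and sends a product of $m$ primitive elements to the sum of the $m!$ permuted tensors. The $P_w^{p^i}$ are linearly independent and primitive for $\delta$, and their multiplicities are less than $p$. Hence $\delta_m(f)\ne0$. Taking the $x_i$ to be primitive, the operation $\sharp$ commutes with $\delta_m$. It is injective on tensors of the given content, because it maps distinct tensors of words to non-empty sums with no term in common. So $\delta_m(f^\sharp)\ne0$, as required.
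\end{proof}

\begin{corollary}
The identity~\eqref{fix} holds for all $k$ if and only if $p=0$, or $p>n$, or $p=2$ and $n\le3$.
\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{tits}, the identity holds if and only if $h=h^*$ on the compositions of $n$. This is so for $p=0$. For $p>0$, Legendre's formula gives
$$
h^*(q)-h(q)=(p-1)\sum_w\sum_{i\ge1}\Big\lfloor\frac{k_w(q)}{p^i}\Big\rfloor-\pi(q).
$$
This vanishes in the listed cases. In all others it is positive for $q=(1^n)$.
\end{proof}

\section{The module structure in type B}\label{s8}

A face of the Coxeter complex of the hyperoctahedral group is a decomposition
$$
(P_1,\ldots,P_l,P_0,-P_l,\ldots,-P_1)
$$
of $\{\pm1,\ldots,\pm n\}$ in which only $P_0=-P_0$ may be empty. Faces are multiplied by intersecting blocks, as before. By Bidigare's theorem~\cite{Bid}, the orbit sums span a copy $\DD_n^B$ of the Solomon algebra. The other common convention for composing permutations gives the opposite algebra, which has the same radical powers and transposed multiplicities.

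\subsection{A splitting formula}

The following formalism is a version of Chow's noncommutative symmetric functions of type B~\cite{Chow}. Let $C$ be the free left $N$-module on $Z_0,Z_1,\ldots$, with $Z_j$ of degree $j$. For a subspace $U$ of $N$, write $UZ=\bigoplus_jUZ_j$. Identify $S^qZ_j$ with the sum of the faces for which $(|P_1|,\ldots,|P_l|)=q$ and $|P_0|=2j$. Then $C_n=\DD_n^B$.

Let $f\mapsto\ol f$ be the anti-automorphism of $N$ fixing each $S_a$. Define a coproduct on $C$ and a map $\Theta:C\to N$ by
$$
\Delta(fZ_j)=\sum\sum_{i=0}^jf'Z_i\otimes f''Z_{j-i},\qquad
\Theta(fZ_j)=\sum f'S_j\ol{f''}.
$$
By cocommutativity, $\Theta$ is a coalgebra map and $\ol{\Theta(x)}=\Theta(x)$. Also $\Theta(fx)=\sum f'\Theta(x)\ol{f''}$. For $f\in N$ and $x,y\in C$, we have
\begin{equation}\label{splitB}
Z_n\wedge y=y_n,\qquad(fx)\wedge y=\sum\big(f\wedge\Theta(y')\big)(x\wedge y'').
\end{equation}
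This restates the matrix rule of~\cite{BB}. Indeed, a pair of faces $P,Q$ is determined by $P\wedge Q$ together with the sizes of the intersections of their blocks. The block $P_1$ is cut successively by $Q_1,\ldots,Q_k$, by $Q_0$, and by $-Q_k,\ldots,-Q_1$, which is what $\Theta(y')$ records. The rest of $P$ is cut by what remains of $Q$. This gives~\eqref{splitB} for $f=S_a$, and the general case follows by induction.

The graded dual of $C$ is the polynomial ring $N^*[\tau]$, where $\tau^j$ takes the coefficient of $Z_j$. We have $\psi_c\circ\Theta=2\psi_c+\tau^c$. For a composition $r$ with $|r|\le n$, possibly empty, put
$$
\chi_r^B=\tau^{n-|r|}\prod_i(2\psi_{r_i}+\tau^{r_i}).
$$
If $p\ne2$, then $\chi_r^B=\chi_s^B$ if and only if $r\sim s$, as in Section~\ref{s2}.

\subsection{Characteristic different from two}

Let $p\ne2$ and $\omega=2$. For $q$ with Lyndon factors $w_1,\ldots,w_r$, put
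$$
b(q)=\sum_i\Big\lfloor\frac{\ell(w_i)}2\Big\rfloor+\pi(q),
$$
and let $\odd(q)$ be the list of the numbers $|w_i|$ for which $\ell(w_i)$ is odd.

\begin{theorem}\label{mainB}
Let $p\ne2$. The elements $P_qZ_{n-|q|}$ with $|q|\le n$ and $b(q)\ge k$ form a basis of $\rad^{(k)}\DD_n^B$.

The irreducible modules are afforded by the $\chi_\lambda^B$, where $\lambda$ is a $p$-regular partition with $|\lambda|\le n$. The multiplicity of the module labelled $\mu$ in the $k$th Loewy layer of the principal indecomposable module labelled $\lambda$ is the number of compositions $q$ such that
$$
b(q)=k,\qquad q\sim\lambda,\qquad\odd(q)\sim\mu.
$$
\end{theorem}

\begin{proof}
Let $E^k$ be the sum of all products $H^{2k_1-1}\cdots H^{2k_s-1}$ with $k_i\ge0$ and $\sum k_i\ge k$, where $H^{-1}=N$. Put $C^k=E^kZ$. We proceed in four steps.

\emph{Step 1: a basis.} Give an atom of level $i$ the \emph{weight} $\lceil i/2\rceil$. This function of $i$ is subadditive, so $E^k$ is spanned by the products of atoms of total weight at least $k$. Since
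$$
\lceil(i+j+1)/2\rceil\ge\lceil i/2\rceil+\lceil j/2\rceil,
$$
the sorting in the proof of Lemma~\ref{filt}(b) never lowers the total weight. Hence the $P_q$ with $b(q)\ge k$ form a basis of $E^k$. Moreover, $H^i\subseteq E^{\lceil i/2\rceil}$, and so $\Delta(C^k)\subseteq\sum_iC^i\otimes C^{k-i}$ by Lemma~\ref{filt}(c).

\emph{Step 2: $C^i\wedge C^j\subseteq C^{i+j}$.} The bar map acts on $G_k$ as $(-1)^k$, because $\omega=2$. As $p\ne2$, every bar-invariant element of $H^{2k-1}$ lies in $H^{2k}$. If $f\in H^{2k-1}$ and $\Theta(x)\in H^{2j}$, then $\Theta(fx)$ is a bar-invariant element of $H^{2k+2j-1}$, so it lies in $H^{2k+2j}$. By induction, $\Theta(C^j)\subseteq H^{2j}$.

Now Proposition~\ref{mult} gives $H^{2k-1}\wedge\Theta(C^j)\subseteq H^{2k+2j-1}\subseteq E^{k+j}$. The claim follows from~\eqref{splitB} and Step~1, by induction on the number of factors in a product $f_1\cdots f_sZ_m$ with $f_t\in H^{2k_t-1}$.

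\emph{Step 3: composition factors.} Let $j=n-|q|$ and $y\in C_n$. Modulo the $P_rZ_i$ with $r$ later than $q$, we have
$$
P_qZ_j\wedge y\equiv\chi_q^B(y)\,P_qZ_j,\qquad
y\wedge P_qZ_j\equiv\chi^B_{\odd(q)}(y)\,P_qZ_j.
$$
The first congruence is immediate from~\eqref{splitB} and the first part of~\eqref{tri}.

For the second, take $y=S^sZ_i$ and discard words longer than $q$. Then $\Delta$ may be replaced by $\delta$ on $N$. Also, all of $Z_j$ must stay in the last tensor factor, since otherwise $\Theta$ produces an extra letter. So the $P_{w_t}$ are distributed over the boxes of $S^s$ and a last box belonging to $Z_i$. Up to reordering, $\Theta$ replaces a factor $P_w$ in a box of $S^s$ by $P_w+\ol{P_w}$. This is $2P_w$ if $\ell(w)$ is odd, and $0$ if $\ell(w)$ is even. The coefficient of $P_qZ_j$ is therefore the value at $y$ of
$$
\tau^j\prod_{\ell(w_t)\text{ even}}\tau^{|w_t|}\prod_{\ell(w_t)\text{ odd}}\big(2\psi_{|w_t|}+\tau^{|w_t|}\big)=\chi^B_{\odd(q)}.
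$$

In particular, the $\chi^B_\lambda$ are distinct one-dimensional representations. Their number is the codimension of the nilpotent ideal $C^1\cap C_n$, which is thus the radical, in accordance with~\cite{APW}. The multiplicities follow as in Theorem~\ref{cartan}, once $C^k\cap C_n$ is known to be the $k$th power of the radical.

\emph{Step 4: $C^k=\sum_{0<i<k}C^i\wedge C^{k-i}$ for $k\ge2$.} By~\eqref{splitB} and Proposition~\ref{mult}, the filtration $(H^iZ)_i$ of $C$ is multiplicative for $\wedge$. We work in its graded algebra $GZ$, where~\eqref{splitB} still holds.

Let $\mathcal E^k\subseteq G$ be the graded subspace associated with $E^k$. By Step~1 and subadditivity, it is the sum of the products $G_{i_1}\cdots G_{i_s}$ with $\sum_t\lceil i_t/2\rceil\ge k$. Equivalently, it is spanned by the monomials of weight at least $k$, where a factor of level $i$ has weight $\lceil i/2\rceil$. Put
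$$
I=\sum_{0<i<k}\mathcal E^iZ\wedge\mathcal E^{k-i}Z.
$$
Then $I\subseteq\mathcal E^kZ$, by Step~2. It suffices to prove equality, for the claim then follows in each degree by descending induction on the level.

Let $\zeta=\sum_jZ_j$. Let $v$ be homogeneous and primitive, of degree $c$ and level $j\ge1$, and put $\kappa=1+(-1)^j$. Then $\Theta(\zeta)=\sigma$, $\Theta(v\zeta)=\kappa\sigma v$, and $\Delta(v\zeta)=v\zeta\otimes\zeta+\zeta\otimes v\zeta$. So~\eqref{splitB} gives
\begin{equation}\label{opB}
uy\wedge v\zeta=uv\,d(y)+\kappa\,\partial_v(u)\,y\qquad(u\in G,\ y\in G_0Z),
\end{equation}
where $d(fZ_i)=\kappa\,d_c(f)Z_i+fZ_{i-c}$, and $Z_i=0$ for $i<0$. The transpose of $d$ is multiplication by the non-zero element $\kappa\psi_c+\tau^c$ of the domain $G_0^*[\tau]$. Hence $d$ maps $G_0Z$ onto itself.

Consider $v_1\cdots v_ry$ of weight at least $k$, where $r\ge2$ and $y\in G_0Z$. Suppose that $v=v_1$ has the largest degree, put $u=v_2\cdots v_r$, and choose $\tilde y$ with $d(\tilde y)=y$. Then $u\tilde y\wedge v\zeta\in I$. By~\eqref{opB}, this differs from $uvy$ by $\kappa\,\partial_v(u)\tilde y$. The difference lies in $\mathcal E^kZ$, so all its monomials have weight at least $k$. By Lemma~\ref{key}(b), they have at least two factors and smaller complexity. Induction shows that $(\mathcal E^k\cap\mm^2)Z\subseteq I$.

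A monomial of weight at least $k$ with a single factor lies in some $G_i$ with $i\ge2k-1\ge3$. Note that $G_i\subseteq\mathcal E^k$. By Lemma~\ref{lie} and what we have just proved, it remains to treat $\partial_v(u)Z_m$, where $v$ has level $2$ and $u\in G_{i-2}\subseteq\mathcal E^{k-1}$. By~\eqref{opB},
$$
2\,\partial_v(u)Z_m=uZ_m\wedge v\zeta-uvZ_{m-c}\in I.
$$
This completes Step~4, and with it the proof.
\end{proof}

The compositions with $b(q)=1$ give the Ext-quiver. Note that there are two Lyndon words with three given distinct letters, and one with given letters $a,a,b$, where $a\ne b$.

\begin{corollary}
If $p\ne2$, the arrows in the Ext-quiver of $\DD_n^B$ are as follows. Here $\rho$ runs over the $p$-regular partitions, each partition listed has size at most $n$, and each stands for its class under $\sim$.
\begin{enumerate}
\item[(a)] One arrow $\rho\cup(a,b)\to\rho$ for each $a<b$.
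\item[(b)] Two arrows $\rho\cup(a,b,c)\to\rho\cup(a+b+c)$ for each $a<b<c$.
\item[(c)] One arrow $\rho\cup(a,a,b)\to\rho\cup(2a+b)$ for each $a\ne b$.
\item[(d)] If $p>0$, one loop at $\rho\cup(pa)$ for each $a\ge1$.
\end{enumerate}
\end{corollary}

If $p=0$ or $p>n$, this is Saliola's quiver~\cite{Sal}.

\subsection{Characteristic two}

In the remaining case, the length of words takes the place of the level.

\begin{theorem}
Let $p=2$. The elements $S^qZ_{n-|q|}$ with $|q|\le n$ and $\ell(q)\ge k$ form a basis of $\rad^{(k)}\DD_n^B$. Thus $\DD_n^B$ is local, its $k$th Loewy layer has dimension $\binom nk$, and its Ext-quiver is one vertex with $n$ loops.
\end{theorem}

\begin{proof}
Let $N^{[k]}$ be the span of the $S^q$ with $\ell(q)\ge k$, and put $C^{[k]}=N^{[k]}Z$. Clearly $\Delta(C^{[k]})\subseteq\sum_iC^{[i]}\otimes C^{[k-i]}$.

If $y\in C^{[k]}$ is homogeneous of positive degree, then $\Theta(y)\in N^{[k+1]}$. Indeed, $\Theta(Z_j)=S_j$, and $\Theta(S_aZ_0)=\sum_{0<i<a}S_iS_{a-i}$ because $p=2$. The general case follows by induction from $\Theta(S_ax)=\sum_iS_i\Theta(x)S_{a-i}$. Now~\eqref{splitB} reads
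$$
(S_ax)\wedge y=\sum\Theta(y')_a\,(x\wedge y'').
$$
Induction on $i$ gives $C^{[i]}\wedge C^{[k]}\subseteq C^{[i+k]}$. So $C^{[1]}\cap C_n$ is a nilpotent ideal of codimension one, and is the radical.

Let $a+|r|+j=n$, with $a\ge1$. The same formula shows that
$$
S_aZ_{n-a}\wedge S^rZ_{a+j}=S_aS^rZ_j+\text{terms involving $Z_i$ with $i>j$},
$$
and all these terms lie in $C^{[\ell(r)+1]}$. By descending induction on $j$, we get $C^{[k+1]}=C^{[1]}\wedge C^{[k]}$. Finally, there are $\binom nk$ compositions of length $k$ with sum at most $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APW} M.~D. Atkinson, G. Pfeiffer and S.~J. van Willigenburg, The $p$-modular descent algebras, \emph{Algebr. Represent. Theory} 5 (2002), 101--113.

\bibitem{AW} M.~D. Atkinson and S.~J. van Willigenburg, The $p$-modular descent algebra of the symmetric group, \emph{Bull. London Math. Soc.} 29 (1997), 407--414.

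\bibitem{BeL} D.~J. Benson and K.~J. Lim, Projective modules and cohomology for integral basic algebras, arXiv:2407.05531.

\bibitem{BB} F. Bergeron and N. Bergeron, A decomposition of the descent algebra of the hyperoctahedral group I, \emph{J. Algebra} 148 (1992), 86--97.

\bibitem{Ber} N. Bergeron, A decomposition of the descent algebra of the hyperoctahedral group II, \emph{J. Algebra} 148 (1992), 98--122.

\bibitem{Bid} T.~P. Bidigare, \emph{Hyperplane arrangement face algebras and their associated Markov chains}, Ph.D. thesis, University of Michigan, 1997.

\bibitem{BL96} D. Blessenohl and H. Laue, On the descending Loewy series of Solomon's descent algebra, \emph{J. Algebra} 180 (1996), 698--724.

\bibitem{BL02} D. Blessenohl and H. Laue, The module structure of Solomon's descent algebra, \emph{J. Aust. Math. Soc.} 72 (2002), 317--333.

\bibitem{Bon} C. Bonnaf\'e, A note on the Grothendieck ring of the symmetric group, arXiv:math/0511043.

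\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer, Around Solomon's descent algebras, \emph{Algebr. Represent. Theory} 11 (2008), 577--602.

\bibitem{Chow} C.-O. Chow, \emph{Noncommutative symmetric functions of type B}, Ph.D. thesis, MIT, 2001.

\bibitem{EL1} K. Erdmann and K.~J. Lim, The representation type of the descent algebras of type $\mathbb A$, arXiv:2407.06471.

\bibitem{EL2} K. Erdmann and K.~J. Lim, The representation type of the descent algebras, arXiv:2604.21619.

\bibitem{GR} A.~M. Garsia and C. Reutenauer, A decomposition of Solomon's descent algebra, \emph{Adv. Math.} 77 (1989), 189--262.

\bibitem{Gel} I.~M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V.~S. Retakh and J.-Y. Thibon, Noncommutative symmetric functions, \emph{Adv. Math.} 112 (1995), 218--348.

\bibitem{Jac} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Kap} M. Kapranov, Noncommutative geometry based on commutator expansions, \emph{J. Reine Angew. Math.} 505 (1998), 73--118.

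\bibitem{MM} J.~W. Milnor and J.~C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Sal} F.~V. Saliola, On the quiver of the descent algebra, \emph{J. Algebra} 320 (2008), 3866--3894.

\bibitem{Sch} M. Schocker, The module structure of the Solomon-Tits algebra of the symmetric group, \emph{J. Algebra} 301 (2006), 554--586. Numbering follows the arXiv version of May 2005.

\bibitem{Sol} L. Solomon, A Mackey formula in the group ring of a Coxeter group, \emph{J. Algebra} 41 (1976), 255--268.

\end{thebibliography}

\end{document}
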